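# A short proof of the lifting theorem for elliptic pre-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leder, extending joint work with Kupferman, showed that an elliptic pre-complex on a compact manifold with boundary can be corrected, by operators of order and class zero, to a canonical complex that has a Hodge theory. We give a short algebraic proof, for Douglis–Nirenberg systems and for Neumann and Dirichlet conditions at once. A left inverse produces an idempotent with the required range, and the Kerzman–Stein formula makes it orthogonal. No Laplacian is used, and one of the two ellipticity hypotheses of the original theorem is not needed.

## 1. Introduction

An elliptic pre-complex is a sequence of operators $A_k$ that is elliptic in the overdetermined sense and in which $A_{k+1}A_k$, instead of vanishing, has order at most that of $A_k$. The lifting theorem says that the recursion

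$$D_k=A_k(1-P_k),\qquad P_k=\text{the $L^2$-orthogonal projection onto the range of }D_{k-1},$$

defines a complex, and that $D_k-A_k$ has order and class zero in the Boutet de Monvel calculus. The difficulty is to show that $P_k$ belongs to the calculus and factors as $A_{k-1}G_{k-1}$, where $G_{k-1}$ gains all the derivatives that $A_{k-1}$ loses.

**Previous work.** Kupferman and Leder [KL] obtained the theorem for Neumann conditions, with each $A_k$ of a single order. Leder [L, Theorems 2.2, 2.9 and 4.14] extended it to Dirichlet conditions and to Douglis–Nirenberg systems, and repaired a regularity argument of [KL]. The appendix of [L2] adapts the proof to a special case. I know of no other proof. The lifting of elliptic quasicomplexes [KTT, SS] has different hypotheses and does not give this canonical complex; see [L, §4.2.5].

The proof in [L, §§4.1 and 4.3] rests on a boundary problem for $D_k^*D_k$, whose ellipticity requires a separate hypothesis. It proves a priori estimates, density lemmas and closed range statements on a scale of Sobolev spaces. It then proves a regularity theorem for weak solutions, using Sobolev spaces of negative order. The operator $G_k$ comes from the open mapping theorem and is afterwards shown to lie in the calculus. The Hodge decomposition takes a further closed range argument.

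**What is new.** We replace these steps by three observations.

1. A left inverse of the elliptic system gives an operator $J$ such that $E=A_kJ$ is an idempotent with the same range as $D_k$.
2. Hence $P_{k+1}=(1+E^*-E)^{-1}E^*$ and $G_k=JP_{k+1}$. Both lie in the calculus and have the right orders.
3. The Hodge decomposition follows by taking the adjoint of $J$.

The proof occupies Section 4. Its only analytic input is Proposition 1, which concerns a single operator and is a form of the standard parametrix theorem. No result of [KL], [L] or [L2] is used. We do not need the second ellipticity hypothesis of [L], or the normality of the adjoint boundary operators.

For systems of mixed order, the definitions in [L] leave implicit the weights with respect to which symbols are taken. We state them as the proof in [L] uses them. Section 5 compares the hypotheses and shows by an example that the theorem is false without such a convention.

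**Credit.** The recursion, and the idea of replacing the adjoint rows of the elliptic system by $P_k$, come from [KL, L]. The formula in item 2 is that of Kerzman and Stein [KS]. Birman and Solomyak [BS] used a formula of this kind to orthogonalize pseudodifferential projections.

## 2. The calculus

Let $M$ be a compact manifold with possibly empty boundary. A *section space* is a finite direct sum of spaces of smooth sections of vector bundles over $M$ or over $\partial M$, with an $L^2$ inner product. Kernels and ranges are taken in smooth sections unless we say otherwise. We write $(T_1,T_2)$ for the map $u\mapsto(T_1u,T_2u)$.

A *Green operator* is a map between section spaces in the Boutet de Monvel calculus [B, G1, G2], with polyhomogeneous symbols of integer order. Orders are counted as in [G1]. Green operators are continuous in the $C^\infty$ topology.

A *weight* $v$ assigns a Sobolev exponent $v_j$ to each summand, an integer over $M$ and a real number over $\partial M$. The corresponding Sobolev space is $H^v$. Put $\hat v_j=v_j$ over $M$ and $\hat v_j=v_j+\frac12$ over $\partial M$.

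- $\Psi(v,w)$ consists of the Green operators whose $(i,j)$ entry has order at most $\hat v_j-\hat w_i$. The terms of exactly these orders form the principal symbol $\sigma(T)$, which has an interior part and a boundary part. We call $T$ *elliptic* if both parts are injective. This is "overdetermined elliptic" in [L].
- For $v,w$ nonnegative over $M$, the subset $\Psi_0(v,w)$ is defined by requiring also that the entries acting on a summand over $M$ with exponent $v_j$ have class at most $v_j$. These operators are bounded from $H^v$ to $H^w$.
- $\Psi_0=\Psi_0(0,0)$ consists of the operators of order and class zero. It is denoted $\mathrm{OP}(0,0)$ in [L].

We use the basic rules of the calculus. We have $\Psi(w,z)\Psi(v,w)\subset\Psi(v,z)$, likewise for $\Psi_0$, and $\sigma$ is multiplicative. Operators with smooth kernel lie in all these sets. If $v,w$ vanish over $M$, then $T\in\Psi_0(v,w)$ has an $L^2$-adjoint $T^*\in\Psi_0(-w,-v)$, with $\sigma(T^*)=\sigma(T)^*$. In particular $\Psi_0$ is closed under adjoints.

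**Proposition 1.**

(a) *Let $L\in\Psi(v,w)$ be elliptic. Then $\ker L$ is finite-dimensional. If $\Pi$ is the $L^2$-orthogonal projection onto it, then $SL=1-\Pi$ for some $S\in\Psi(w,v)$. If $L\in\Psi_0(v,w)$, one can take $S\in\Psi_0(w,v)$.*

(b) *If $B\in\Psi_0(w,c)$ takes values in sections over $\partial M$ and maps $H^w$ onto $H^c$, then $B$ has a right inverse in $\Psi_0(c,w)$.*

Part (a) is Grubb's left parametrix theorem with the usual finite rank correction. Part (b) is needed only for Dirichlet conditions; for normal trace operators it is [G2, Proposition 1.6.5]. The appendix derives both parts from the parametrix theorem as published.

## 3. The theorem

Fix $n\in\{0,1,\dots,\infty\}$. For $0\le k\le n+1$ we are given Green operators

$$A_k:\Gamma_k\to\Gamma_{k+1},\qquad A_k^\dagger:\Gamma_{k+1}\to\Gamma_k,$$

and Green operators $B_k$ on $\Gamma_k$ and $B_k^\dagger$ on $\Gamma_{k+1}$ with values in a common space of sections over $\partial M$. Objects with negative index are zero. We assume Green's formula

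$$\langle A_ku,v\rangle=\langle u,A_k^\dagger v\rangle+\langle B_ku,B_k^\dagger v\rangle. \tag{1}$$

We also assume that $A_k\in\Psi_0(w_k,0)$ for a weight $w_k\ge0$, and that $B_k$ is *normal*. This means that $\ker B_k$ is dense in $L^2$ and that, for some weight $c_k$, the operator $B_k\in\Psi_0(w_k,c_k)$ maps $H^{w_k}$ onto $H^{c_k}$.

To treat both boundary conditions together, put

$$(b_k,b_k^\dagger)=\begin{cases}(0,B_k^\dagger)&\text{for Neumann conditions,}\\ (B_k,0)&\text{for Dirichlet conditions.}\end{cases}$$

A *balance* for $A_k$ is an operator $G:\Gamma_{k+1}\to\Gamma_k$ in $\Psi_0(0,w_k)$ with $b_kG=0$.

These data form an *$n$-elliptic pre-complex* if the following two conditions hold for all $k\le n$.

**(E) Ellipticity.** For some weights $y_k,z_k$, the system $(A_k,\,b_k,\,A_{k-1}^\dagger,\,b_{k-1}^\dagger)$ is elliptic in $\Psi\big(w_k,(0,c_k,y_k,z_k)\big)$.

**(R) Order reduction.** We have $b_kA_{k-1}=0$ on $\ker b_{k-1}$. For every balance $G$ for $A_k$, the operator $C=A_{k+1}A_kG$ lies in $\Psi_0$ and does not affect principal symbols:

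$$\sigma(A_{k+1}-C)=\sigma(A_{k+1}),\qquad \sigma(A_{k+1}^\dagger-C^*)=\sigma(A_{k+1}^\dagger). \tag{2}$$

The symbols in (2) refer to the weights used above, namely $(w_{k+1},0)$ and $(w_{k+2},y_{k+2})$. The second identity is required only when $k+2\le n$.

**Theorem.** *For every $n$-elliptic pre-complex the following hold.*

**(I) The lifted complex.** *There is a unique sequence of linear maps $D_k:\Gamma_k\to\Gamma_{k+1}$, $0\le k\le n+1$, such that*

$$D_k=0\ \text{ on }\ R_k:=D_{k-1}(\ker b_{k-1}),\qquad D_k=A_k\ \text{ on }\ N_k:=\Gamma_k\cap R_k^\perp .$$

**(II) Its structure.** *For $k\le n+1$ we have $\Gamma_k=R_k\oplus N_k$. The orthogonal projection $P_k$ onto $R_k$ lies in $\Psi_0$, and $P_k=A_{k-1}G_{k-1}=D_{k-1}G_{k-1}$ for a balance $G_{k-1}$. The map $D_k$ is a Green operator with the same principal symbol as $A_k$, and*

$$C_k:=D_k-A_k=-A_kP_k=-A_kA_{k-1}G_{k-1}\in\Psi_0 .$$

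*The operators $D_k$ and $D_k^\dagger:=A_k^\dagger+C_k^*$ satisfy (1) with the same boundary operators, and $N_k=\ker(D_{k-1}^\dagger,b_{k-1}^\dagger)$.*

**(III) Hodge decomposition.** *For $k\le n$ the space $\mathcal H_k=\ker(D_k,b_k)\cap N_k$ is finite-dimensional, and*

$$\Gamma_k=R_k\oplus\mathcal H_k\oplus D_k^\dagger(\ker b_k^\dagger).$$

*The sum is orthogonal and its three projections lie in $\Psi_0$, so it is topologically direct. The first two summands add up to $\ker(D_k,b_k)$ and the last two to $N_k$. Moreover $D_k^\dagger=(1-P_k)A_k^\dagger$ on $\ker b_k^\dagger$, and*

$$\mathcal H_k=\ker\big(A_k,\ b_k,\ (1-P_{k-1})A_{k-1}^\dagger,\ b_{k-1}^\dagger\big).$$

Parts (I) and (II) are Theorem 4.14 and Propositions 4.15 and 4.16 of [L]. Part (III) contains the Hodge decompositions of [L, §§4.2.3–4.2.4].

## 4. Proof

### Two lemmas

**Lemma 2.** *Let $D,D^\dagger$ satisfy (1) in place of $A_k,A_k^\dagger$. For $v\in\Gamma_{k+1}$ and $f\in\Gamma_k$,*

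$$\langle Du,v\rangle=\langle u,f\rangle\ \text{ for all }u\in\ker b_k\quad\Longleftrightarrow\quad D^\dagger v=f\ \text{ and }\ b_k^\dagger v=0 .$$

*Proof.* The implication from right to left is (1). For the converse, test with $u\in\ker B_k$. This space is dense, so $D^\dagger v=f$. In the Dirichlet case we are done. In the Neumann case (1) now gives $\langle B_ku,B_k^\dagger v\rangle=0$ for all $u$. Since $B_k$ has dense range, $B_k^\dagger v=0$. ∎

**Lemma 3.** *Let $E\in\Psi_0$ be an idempotent on a section space $\Gamma$. Then there is an orthogonal projection $P\in\Psi_0$ with $P\Gamma=E\Gamma$.*

*Proof.* Let $P$ be the orthogonal projection of $L^2$ onto the closed subspace $E(L^2)$. Then $EP=P$ and $PE=E$. The adjoint of the second identity is $E^*P=E^*$. Therefore

$$UP=E^*,\qquad\text{where } U=1+E^*-E\in\Psi_0 .$$

The operator $U$ is the identity plus a skew-adjoint operator, and so are both parts of its principal symbol. Hence $U$ is injective and elliptic. By Proposition 1(a) it has a left inverse $V\in\Psi_0$, and $P=VE^*\in\Psi_0$. In particular $P$ preserves smooth sections, so $EP=P$ and $PE=E$ give $P\Gamma=E\Gamma$. ∎

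### The induction

We construct orthogonal projections $P_k\in\Psi_0$ and balances $G_{k-1}$ such that, with $D_k:=A_k(1-P_k)$,

$$P_k\Gamma_k=D_{k-1}(\ker b_{k-1}),\qquad P_k=A_{k-1}G_{k-1}=D_{k-1}G_{k-1}. \tag{3}$$

Whenever (3) holds, (R) shows that $C_k=-A_kA_{k-1}G_{k-1}$ lies in $\Psi_0$. So $D_k^\dagger=A_k^\dagger+C_k^*$ is defined, and $D_k,D_k^\dagger$ satisfy (1).

Start with $P_0=0$. Suppose that (3) holds up to some $k\le n$. We drop the index $k$ from $A,b,w,c,P,D$, and put $Z=(D_{k-1}^\dagger,b_{k-1}^\dagger)$.

Lemma 2 with $f=0$ gives $\ker Z=\ker P$, and (R) gives $bA_{k-1}G_{k-1}=0$. Thus

$$Z=ZP,\qquad bP=0. \tag{4}$$

**Step 1: the kernel.** The system $L=(A,b,Z)$ differs from the system in (E) only by the term $C_{k-1}^*$. By (2), it is elliptic. So

$$\mathcal H:=\ker L=\ker(A,b,P)$$

is finite-dimensional. Let $\Pi$ be the orthogonal projection onto $\mathcal H$. Since $P\Pi=0$, the operator

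$$W=1-P-\Pi=(1-\Pi)(1-P)$$

is an orthogonal projection in $\Psi_0$. From $A\Pi=0$, $b\Pi=0$ and (4) we get

$$AW=DW=D,\qquad bW=b. \tag{5}$$

We claim that $W,P\in\Psi_0(w,w)$. Take $S$ with $SL=1-\Pi$ as in Proposition 1(a), and multiply on the right by $1-P$. By (4),

$$W=S\circ(D,b,0).$$

Since $D=A+C_k\in\Psi(w,0)$, this shows that $W\in\Psi(w,w)$. As $W$ has class zero and $w\ge0$, we get $W\in\Psi_0(w,w)$. The same then holds for $P=1-W-\Pi$.

**Step 2: a left inverse of the right class.** By Step 1, the system $(A,b,P)$ lies in $\Psi_0\big(w,(0,c,w)\big)$. By (4),

$$L=\operatorname{diag}(1,1,Z)\circ(A,b,P).$$

Symbols multiply and $\sigma(L)$ is injective, so $(A,b,P)$ is elliptic. Proposition 1(a) gives

$$S_1A+S_2b+S_3P=1-\Pi\qquad\text{with } S_1\in\Psi_0(0,w).$$

Apply this to $Wu$, where $u\in\ker b$. By (5) we obtain $S_1Du=Wu$.

**Step 3: an idempotent.** In the Dirichlet case let $K\in\Psi_0(c,w)$ be a right inverse of $b$, given by Proposition 1(b). In the Neumann case let $K=0$. Put

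$$J=W(1-Kb)S_1\in\Psi_0(0,w).$$

By (5), $bJ=b(1-Kb)S_1=0$, so $J$ is a balance. By Step 2 and (5),

$$JDu=Wu\qquad\text{for all }u\in\ker b. \tag{6}$$

Now let $E=AJ\in\Psi_0$. By (5), $E=DJ$, so $E$ takes values in $D(\ker b)$. By (6) and (5), $EDu=AWu=Du$ for $u\in\ker b$. Hence $E$ is an idempotent with range $D(\ker b)$.

**Step 4: orthogonalization.** Lemma 3 gives an orthogonal projection $P_{k+1}\in\Psi_0$ with range $D(\ker b)$. The operator $G_k=JP_{k+1}$ is a balance, and

$$AG_k=DG_k=EP_{k+1}=P_{k+1}.$$

This is (3) for $k+1$, and the induction is complete.

### Proof of (I) and (II)

By (3), $R_k=P_k\Gamma_k$ and $N_k=\ker P_k$. So $\Gamma_k=R_k\oplus N_k$, and $D_k=A_k(1-P_k)$ has the two properties in (I). Once $D_{k-1}$ is given, these properties prescribe $D_k$ on both summands. Uniqueness follows by induction.

The equality of principal symbols is (2). The description of $N_k$ as a kernel is Lemma 2 with $f=0$. The rest of (II) was established in the induction.

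### Proof of (III)

Keep the notation of the induction step. Since $D=A$ on $N_k$, we have $\mathcal H_k=\mathcal H$. The identity $1=P+\Pi+W$ gives orthogonal decompositions

$$\Gamma_k=R_k\oplus\mathcal H_k\oplus W\Gamma_k,\qquad N_k=\mathcal H_k\oplus W\Gamma_k .$$

By (5) and (6), $\ker(D,b)=\ker W=R_k\oplus\mathcal H_k$.

It remains to identify $W\Gamma_k$. Since $w\ge0$, we have $J\in\Psi_0$, so $J^*$ preserves smooth sections. For $f\in\Gamma_k$ and $u\in\ker b$, (6) gives

$$\langle Du,J^*f\rangle=\langle u,Wf\rangle .$$

By Lemma 2, $b_k^\dagger J^*f=0$ and $D_k^\dagger J^*f=Wf$. So $W\Gamma_k\subset D_k^\dagger(\ker b_k^\dagger)$. Conversely, (1) shows that $D_k^\dagger(\ker b_k^\dagger)$ is orthogonal to $\ker(D,b)=\ker W$. Hence it lies in $W\Gamma_k$.

Finally, let $u\in\ker b$ and $v\in\ker b_k^\dagger$. Then $(1-P)u\in\ker b$ by (4), so

$$\langle Du,v\rangle=\langle A(1-P)u,v\rangle=\langle u,(1-P)A_k^\dagger v\rangle .$$

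Lemma 2 gives $D_k^\dagger v=(1-P)A_k^\dagger v$. This identity at level $k-1$, inserted in $\mathcal H_k=\ker(A,b,Z)$, gives the last formula of (III). ∎

### Consequences

The accompanying statements of [L] follow directly.

* **Sobolev versions.** Operators in $\Psi_0$ are bounded on $W^{s,p}$ for integers $s\ge0$ and $1<p<\infty$ [G1]. So the decompositions extend to these spaces, with each summand replaced by its closure.
* **Refined decompositions.** For $k\le n$ we have $R_k\oplus\mathcal H_k\subset\ker b_k$ and $N_k\subset\ker b_{k-1}^\dagger$. So the decompositions can be intersected term by term with either of these two kernels.
* **Solvability.** Let $k<n$. The equation $A_ku=f$ has a solution $u\in N_k\cap\ker b_k$ exactly when $f\in R_{k+1}$. By (III), this means $D_{k+1}f=0$, $b_{k+1}f=0$ and $f\perp\mathcal H_{k+1}$. One solution is $G_kf$, and it is unique modulo $\mathcal H_k$.

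## 5. Comparison with the hypotheses of [L]

**Differential operators.** Consider the setting of [L, Definition 2.1 and Theorem 2.2]. There $A_k$ is a differential operator of order $m_k$, positive as in [L, §5.1.1], and $\operatorname{ord}(A_{k+1}A_k)\le m_k$. The operator $B_k$ is a normal system of trace operators associated with order $m_k$.

Take $w_k=m_k$ and $y_k=m_k-m_{k-1}$. Then (E) is the ellipticity assumed there, and the first sentence of (R) is the boundary condition assumed there. Since $A_{k+1}A_k\in\Psi_0(m_k,0)$, we have $C=A_{k+1}A_kG\in\Psi_0$ for every balance $G$. Both identities in (2) hold because $C$ and $C^*$ have order $0<m_{k+1}$. So the Theorem applies.

**General systems.** Compare Section 3 with [L, Definitions 4.1, 4.12 and 4.13].

* The pairs $(w_k,0)$ and $(w_k,c_k)$ are the "sharp tuples" of $A_k$ and $B_k$. The inclusion $H^{w_k}\subset L^2$ is used throughout [L, §4.3].
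* Our definition of normality lists the properties of normal systems used in [L, §2.1.2 and Lemma 4.5].
* Condition (E) is condition (i)(a) there, and (R) is condition (ii).
* Condition (i)(b), the ellipticity of a system containing $A_k^\dagger A_k$, has been dropped.

Two points are implicit in those definitions. First, they do not name the weights in (i)(a). The remark following them says that the weights are determined by the sharp tuples. Condition (E) does this for the domain and the first two rows, and allows any weights on the other two.

Second, the definitions display only the first identity in (2), and the second is treated as its adjoint. Both are invoked at the start of [L, §4.3.2], for the same purpose as in our Step 1. They are equivalent when $A_{k+1}^\dagger$ carries the weights dual to those of $A_{k+1}$, up to a common shift; these are the weights that [L, Definition 4.1] prescribes for the adjoint. For arbitrary mixed weights the second identity has to be read as part of the hypothesis, as the following example shows.

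**Example.** On the circle, let $\Gamma_0,\Gamma_4$ consist of functions and $\Gamma_1,\Gamma_2,\Gamma_3$ of pairs of functions. All other spaces are zero. Put

$$A_0v=(v',v),\quad A_1(x,y)=(x,y'),\quad A_2(x,y)=(x',y),\quad A_3(x,y)=y'''',$$

with weights $w_0=1$, $w_1=(1,1)$, $w_2=(1,4)$, $w_3=(4,4)$ and $w_4=4$. Condition (E) holds with $y_1=0$, $y_2=(0,3)$, $y_3=(3,3)$ and $y_4=(0,0)$. The systems in (i)(b) are elliptic too.

The compositions $A_{k+1}A_k$ are $(v',v')$, $(x',y')$ and $y''''$, and each lies in $\Psi_0(w_k,0)$. All the weights $w_k$ are positive. Hence (R) holds apart from the second identity in (2).

On the Fourier mode $e^{im\theta}$, with $t=im$, the conditions in (I) force $R_1,N_1,R_2,N_2,R_3$ to be spanned by

$$(t,1),\quad(1,t),\quad(1,t^2),\quad(-t^2,1),\quad(-t^3,1),$$

respectively. So $D_3-A_3$ sends $(-t^3,1)e^{im\theta}$ to $-t^4e^{im\theta}$. It is unbounded on $L^2$, and therefore not of order zero.

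We have not treated the separate results of [L] on disrupted pre-complexes and on dependence on parameters.

## Appendix. Derivation of Proposition 1

The published result we use is the following ([G1, Theorem 5.4 and Corollary 5.5]; see also [J, Theorem 5.2]).

> If all $\hat v_j,\hat w_i$ are integers and $L\in\Psi_0(v,w)$ has injective interior and boundary symbols, then there is $S_0\in\Psi_0(w,v)$ such that $1-S_0L$ has order $-\infty$.

For real bundles, complexify and take real parts.

**(a)** An element of $\Psi(v,w)$ lies in $\Psi_0(v+s,w+s)$ for large integers $s$. So we may assume that $L\in\Psi_0(v,w)$.

*Real weights.* Group the summands by the fractional parts of $\hat v_j$ and $\hat w_i$. Orders are integers, so $\sigma(L)$ is block diagonal. The quoted theorem applies to the diagonal block of $L$ with fractional part zero. The other diagonal blocks act on $\partial M$ only, and it applies to them after a shift of weights. This gives $S_0L=1-Q$ with $Q\in\Psi_0(v,v)$ and $\sigma(Q)=0$.

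For some $\varepsilon>0$, the entries of $Q^m$ have order at most $\hat v_j-\hat v_i-m\varepsilon$. Multiplying $S_0$ on the left by an asymptotic sum of the series $\sum_{m\ge0} Q^m$, we may assume that $Q$ has order $-\infty$.

*Removing the remainder.* Now $1-Q$ is Fredholm of index zero on $H^v$. Its kernel $X$ consists of smooth sections and contains $\ker L$. So $\ker L$ is finite-dimensional.

Suppose first that $L$ is injective. Choose a complement $Y$ of the range of $1-Q$ consisting of smooth sections. Choose an operator $F$ with smooth kernel and values in $Y$ that maps $LX$ bijectively onto $Y$. Then

$$(S_0+F)L=1-Q+FL=:1-Q_1$$

is injective, hence invertible, on $H^v$. Its inverse is $1+Q_1+Q_1(1-Q_1)^{-1}Q_1$. The entries of $Q_1$ are sums of operators with smooth kernel, applied to a section or to its normal derivatives of order less than $v_j$ at the boundary. The last term has the same form, because $Q_1(1-Q_1)^{-1}$ maps $H^v$ continuously to smooth sections. So the inverse lies in $\Psi_0(v,v)$, and $L$ has a left inverse in $\Psi_0(w,v)$.

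In general, apply this to the injective elliptic system $(L,\Pi)$. We get $SL+S'\Pi=1$. Multiplying on the right by $1-\Pi$ gives $SL=1-\Pi$.

**(b)** After composing with the invertible order-reducing operators of [G1], we may assume that $w$ vanishes over $M$. Then $B^*\in\Psi_0(-c,-w)$ is defined and injective.

Compose $B$, on the summands over $\partial M$, with the powers of $(1+\Delta_{\partial M})^{1/2}$ that make all weights zero. The result $\tilde B$ is onto in $L^2$. So $\tilde B\tilde B^*$ is an invertible pseudodifferential operator of order zero on the closed manifold $\partial M$, and its principal symbol is invertible [H, §19.5]. On unit covectors this symbol is $\sigma(B)\sigma(B)^*$. Hence $B^*$ is elliptic. By (a) it has a left inverse in $\Psi_0(-w,-c)$, whose adjoint is the required right inverse of $B$. ∎
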